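\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lev}{lev}

\title{How Small Can the Cards of a Cograph Be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{$k$-deck} of a graph is the multiset of its $k$-vertex induced subgraphs.
Kelly and Manvel conjectured that for each $\ell$, every sufficiently large $n$-vertex graph is determined by its $(n-\ell)$-deck.
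We prove this for cographs, in a strong form: cards of size $O(n^{5/6})$ suffice.
More generally, if a graph is built by disjoint unions and joins from arbitrary graphs on at most $w$ vertices, then cards of size $O(n^{5/6}+n^{4/5}w^{1/5})$ suffice.
In the other direction, cards of size $\Omega(\sqrt{nw})$ are sometimes necessary.
\end{abstract}

\section{Introduction}

A \emph{$k$-card} of a graph $G$ is the isomorphism class of an induced subgraph on $k$ vertices. The multiset of all $k$-cards is the \emph{$k$-deck} $\mathcal{D}_k(G)$, and $G$ is \emph{determined} by it if
\[
\mathcal{D}_k(H)=\mathcal{D}_k(G)\ \Longrightarrow\ H\cong G .
\]

\paragraph{Reconstruction from small cards.}
The Reconstruction Conjecture asserts that a graph on $n\ge3$ vertices is determined by its $(n-1)$-deck. Kelly \cite{kelly} and Manvel \cite{manvel} proposed that, for every $\ell$, the $(n-\ell)$-deck suffices once $n$ is large; see the survey \cite{KW}. In general the cards cannot be much smaller than $n$: for every $\alpha<1$, N\'ydl \cite{nydl} found arbitrarily large graphs that are not determined by their $\lfloor\alpha n\rfloor$-decks. The conjecture of Kelly and Manvel is known for a few classes, among them graphs of maximum degree two \cite{SW} and trees \cite{GJST,KNWZ}. Both of these classes require cards of size about $n/2$ or more.

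\subsection{Our Contribution}

A \emph{cograph} is a graph built from single vertices by disjoint unions and joins, or equivalently, a graph with no induced four-vertex path. Every cograph on two or more vertices is disconnected or has a disconnected complement, so the case $\ell=1$ follows from Kelly's theorem on disconnected graphs \cite{kelly}. This argument stops at $\ell=1$. Indeed, the analogous theorem for $\ell=2$ would imply the Reconstruction Conjecture itself \cite[Section 6]{KW}.

\paragraph{Sublinear cards for cographs.}
Our first result settles the conjecture of Kelly and Manvel for cographs. It even allows all but a vanishing fraction of the vertices to be deleted.

\begin{thm}\label{thm:cographs}
There is an absolute constant $C$ such that every $n$-vertex cograph is determined by its $k$-deck whenever $Cn^{5/6}\le k\le n$.
\end{thm}

Thus the $(n-\ell)$-deck suffices as soon as $n\ge \ell+O(\ell^{5/6})$. The closest earlier results known to us concern cographs of a special form. Spinoza and West \cite{SW} showed that complete $r$-partite graphs are determined by their $(r+1)$-decks. Groenland, Johnston, Scott and Tan \cite{GJST} recovered the degree sequence from cards of size $\sqrt{2n\log(2n)}$, which takes care of threshold graphs and complete multipartite graphs. Neither result handles an arbitrarily branching sequence of unions and joins. A related problem, on leaf-induced subtrees of rooted binary trees, is studied in \cite{clifton}.

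\paragraph{Arbitrary building blocks.}
Let $\cG_w$ be the smallest class that contains all graphs on at most $w$ vertices and is closed under disjoint union and join. The cographs form $\cG_1$, so Theorem~\ref{thm:cographs} is a special case of the following.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for every $w\ge1$, every $n$-vertex graph in $\cG_w$ is determined by its $k$-deck whenever
\[
C\big(n^{5/6}+n^{4/5}w^{1/5}\big)\le k\le n .
\]
\end{thm}

In particular, blocks of size $o(n)$ require only cards of size $o(n)$, however deeply the operations are nested.

We prove a stronger statement that lends itself to induction: the small subgraph counts of any family of such graphs are linearly independent, where ``small'' depends on the total order of the family (Proposition~\ref{prop:interpolation}). A product of subgraph counts is again a combination of subgraph counts, as in Kocay's lemma \cite{kocay}. We can therefore multiply a linear dependence by a low-degree polynomial that removes most of its terms, and then pass to the components of the graphs that remain.

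Evaluating polynomials through pattern counts is an established technique. See \cite{KR} for words, \cite{GJST} for degrees and neighbourhood sizes in graphs, and \cite[Section 6]{BLL} for polynomials that single out one point of a permutation. The difficulty here is that only counts of \emph{connected} graphs pass to components, and their span is not closed under products. Sections~\ref{sec:reading} and~\ref{sec:descent} deal with this.

\paragraph{A polynomial lower bound.}
Some power of $n$ is necessary in both theorems.

\begin{thm}\label{thm:lower}
For all $w\ge1$ and $n\ge\max\{w,2\}$, there are two non-isomorphic $n$-vertex graphs in $\cG_w$ that have the same $k$-deck for every $k\le\frac15\sqrt{nw}$.
\end{thm}

The construction repeatedly doubles the card size while quadrupling the number of vertices (see Section~\ref{sec:lower}).

\paragraph{Open questions.}
We do not determine the optimal exponent for cographs, which lies between $1/2$ and $5/6$. Section~\ref{sec:discussion} discusses this and two further questions.

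\section{Preliminaries}

Graphs are finite and simple, and the members of a \emph{family} are pairwise non-isomorphic. We write $|G|$ for the order of $G$, $\overline G$ for its complement, $G+H$ for the disjoint union, $G\vee H$ for the join, and $K_0$ for the graph with no vertices. A vertex outside a set $X$ is \emph{complete} to $X$ if it is adjacent to all of $X$, and \emph{anticomplete} if it is adjacent to none of $X$. Logarithms are natural, and all implicit constants are absolute.

\begin{definition}[statistics]
Let $\#F(G)$ be the number of vertex sets of $G$ that induce a copy of $F$. A \emph{statistic} of degree at most $k$ is a real linear combination of the functions $\#F$ with $|F|\le k$. We call these graphs $F$ its \emph{patterns}. Its \emph{constant term} is the coefficient of $\#K_0=1$.
\end{definition}

We use one result on polynomials.

\begin{theorem}[Schmidt, Schur; see {\cite[Theorem A]{BEK}}]\label{thm:schur}
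If $\sum_{j=0}^N a_jz^j$, where $a_0a_N\ne0$, has $\mu$ positive real roots counted with multiplicity, then
\[
\mu^2\le 2N\log\frac{|a_0|+\dots+|a_N|}{\sqrt{|a_0a_N|}} .
\]
\end{theorem}

\subsection{Basic Observations on Decks}

If $|F|\le k\le n=|G|$, then each copy of $F$ lies in $\binom{n-|F|}{k-|F|}$ of the $k$-cards. Hence the $k$-deck determines every statistic of degree at most $k$. This is Kelly's lemma \cite{kelly}.

\begin{lemma}[products of counts]\label{lem:product}
The product $\#F_1\cdot\#F_2$ is a statistic, each of whose patterns is covered by an induced copy of $F_1$ and an induced copy of $F_2$. In particular, its degree is at most $|F_1|+|F_2|$.
\end{lemma}
\begin{proof}
The product counts pairs $(X_1,X_2)$ with $G[X_i]\cong F_i$. Group them by $X_1\cup X_2$.
\end{proof}

\begin{corollary}[connected counts suffice]\label{cor:connected}
If $\#F(G)=\#F(H)$ for all connected $F$ with $|F|<r$, then the same holds for all $F$ with $|F|<r$.
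\end{corollary}
\begin{proof}
In $\#F_1\cdot\#F_2$ the pattern $F_1+F_2$ has a positive coefficient, and every other pattern has fewer components. Induct on the number of components.
\end{proof}

Call a graph \emph{unsplittable} if both it and its complement are connected.

\begin{lemma}[recognising $\cG_w$]\label{lem:recognise}
A graph is in $\cG_w$ if and only if it has no unsplittable induced subgraph $F$ with $w<|F|\le w+3$.
\end{lemma}
\begin{proof}
An unsplittable induced subgraph of a union or a join lies in one of the two parts. So by induction, a graph is in $\cG_w$ if and only if all its unsplittable induced subgraphs have order at most $w$. It remains to show that an unsplittable graph $F$ with $|F|\ge5$ stays unsplittable after the deletion of some vertex.

Otherwise $V(F)$ is partitioned into the set $X$ of cut vertices of $F$ and the set $Y$ of cut vertices of $\overline F$. A non-trivial connected graph has two non-cut vertices, so $|X|,|Y|\ge2$. Take $x\in X$ and $y\in Y$. The graph $F-x-y$ is disconnected unless $N_F(y)=\{x\}$, and its complement is disconnected unless $N_{\overline F}(x)=\{y\}$. They cannot both be disconnected. Hence $|X||Y|\le|X|+|Y|$, which forces $|F|=4$.
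\end{proof}

\subsection{Large Patterns and the Decomposition Tree}

Until the end of Section~\ref{sec:isolating}, fix an integer $s\ge2$ and put $\cG=\cG_{s-1}$. This class is closed under complements and induced subgraphs. A graph or vertex set is \emph{large} if it has at least $s$ vertices, and \emph{small} otherwise.

\begin{definition}[two spaces of statistics]
Let $\cC$ be the span of the functions $\#F$ with $F$ large and connected. Let $\cA\supseteq\cC$ be the span of the functions $\#F$ such that every component of $F$ is large, including $F=K_0$.
\end{definition}

Members of $\cC$ are additive over disjoint unions. The space $\cA$ is closed under products, by Lemma~\ref{lem:product}. Our goal is the following statement.

\begin{proposition}[interpolation]\label{prop:interpolation}
There is an absolute constant $C_1$ such that the following holds, with
\[
f(S)=C_1\,s^{1/5}S^{4/5}.
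\]
Every real function on a family of large connected graphs in $\cG$, of total order $S\le s^6$, is the restriction of a member of $\cC$ of degree at most $f(S)$.
\end{proposition}

The \emph{tree} of a large graph $G\in\cG$ has vertex sets as its nodes, and $V(G)$ as its root. Small nodes are leaves. A large node $v$ is of one of two \emph{types}. If $G[v]$ is disconnected, then $v$ is a \emph{union node}, and its children are the components of $G[v]$. Otherwise $\overline G[v]$ is disconnected, $v$ is a \emph{join node}, and its children are the components of $\overline G[v]$.

Types alternate along each branch. Every vertex outside a node $v$ is complete or anticomplete to it, and we denote these two sets of vertices by $J(v)$ and $O(v)$, respectively. If $X$ is a large set and $v$ is the smallest node containing it, then $X$ meets at least two children of $v$. Consequently,
\begin{equation}\label{eq:lca}
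G[X]\text{ is connected}\iff v\text{ is a join node}.
\end{equation}

\begin{definition}[packs and forks]
A \emph{pack} is a graph in $\cG$ with at least two components, all of them large. A \emph{fork} is a node with at least two large children. The pack $P_v$ of a fork $v$ is the graph induced on the union of its large children, taken in $G$ if $v$ is a union node and in $\overline G$ if $v$ is a join node.
\end{definition}

The minimal large nodes are disjoint, so $G$ has at most $|G|/s$ forks.

\begin{definition}[spine and core]
If $G$ has a fork, then the large nodes from the root down to the topmost fork form a path, the \emph{spine}. The \emph{core} of $G$ is the subgraph of $G$ induced on the large children of this fork. If $G$ has no fork, then its spine consists of all its large nodes, and its core is $K_0$.
\end{definition}

\section{Reading the Tree with Connected Patterns}\label{sec:reading}

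We construct two kinds of statistics in $\cC$. The first kind reads the spine, and the second reads the forks.

\subsection{Graphs with a Common Core}

A spine resembles a word, and we treat it by the moment method of \cite{KR,GJST}.

\begin{lemma}[separating spines]\label{lem:spine}
Let $u\ge1$, and let $G,G'\in\cG$ be non-isomorphic large connected graphs of order at most $su$, with isomorphic cores. Then some member of $\cC$ of degree $O(su^{3/5})$ takes different values on $G$ and $G'$.
\end{lemma}
\begin{proof}
Put $\sigma(v)=1$ for a join node and $\sigma(v)=-1$ for a union node. The root of $G$ is a join node. So by \eqref{eq:lca}, the sum of $\sigma$ over the nodes containing a large set $X$ is $1$ if $G[X]$ is connected, and $0$ otherwise. Thus if $\Phi$ is a statistic with only large patterns, and $\Phi^{\circ}\in\cC$ is obtained by dropping the disconnected ones, then
\begin{equation}\label{eq:alternating}
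\Phi^{\circ}(G)=\sum_{v\text{ large}}\sigma(v)\,\Phi(G[v]).
\end{equation}
The same holds for $G'$. The nodes off the spine contribute an amount that depends only on the core.

For a small graph $E$, let
\[
a_m(E)=\sum_{v}\sigma(v)\,\#E(G[v])-\sum_{v'}\sigma(v')\,\#E(G'[v']),
\]
where $v$ and $v'$ range over the nodes of order $m$ on the two spines. Each sum has at most one term.

We claim that some $a_m(E)$ is non-zero. Suppose not. Taking $E=K_0$ shows that the nodes of the two spines are matched in order and type. Matched nodes $v,v'$ then contain every small graph equally often. We show that $G[v]\cong G'[v']$, working upwards. By complementing, we may assume that $v$ and $v'$ are union nodes. The large components of $G[v]$ and of $G'[v']$ form isomorphic graphs: at the bottom these are the cores, and elsewhere they are the next nodes down. Subtracting, the unions of the small components contain each small connected graph equally often. These counts determine the small components, from the largest to the smallest. Hence $G[v]\cong G'[v']$. At the root we get $G\cong G'$, a contradiction.

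Fix $E$ for which the integers $b_m=\binom ms a_m(E)$, where $s\le m\le su$, are not all zero. We have $|b_m|\le2(eu)^{2s}$, and so $\log\sum_m|b_m|=O(s\log(eu))$. Let $\mu\ge0$ be the multiplicity of $1$ as a root of $\sum_m b_mz^m$. Theorem~\ref{thm:schur}, applied after dividing by a power of $z$, gives
\[
\mu=O\big(s\sqrt{u\log(eu)}\big)=O(su^{3/5}).
\]
The statistic $\Phi(H)=\binom{|H|}{s}\binom{|H|}{\mu}\,\#E(H)$ has only large patterns, and its degree is at most $2s+\mu$. By \eqref{eq:alternating} and the choice of $\mu$,
\[
\Phi^{\circ}(G)-\Phi^{\circ}(G')=\sum_m b_m\binom m\mu\ne0 .\qedhere
\]
\end{proof}

\subsection{Sums over Forks}

Next we need a measure of the depth of a fork that connected patterns can detect.

\begin{definition}[level]
The \emph{level} $\lev(v)$ of a union fork $v$ is $|J(v)|$. The level of a join fork $v$ is the number of edges between $J(v)$ and $O(v)$.
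\end{definition}

\begin{lemma}[levels increase downwards]\label{lem:levels}
If $v'\subsetneq v$ are forks of the same type, then $\lev(v')>\lev(v)$. In a connected graph, every union fork has positive level.
\end{lemma}
\begin{proof}
We have $J(v')\supseteq J(v)$ and $O(v')\supseteq O(v)$. Take a vertex $z$ in a sibling of $v'$. For union forks, $z\in J(v')\setminus J(v)$. For join forks, $z\in O(v')\setminus O(v)$, and $z$ lies in the same child of $v$ as $v'$ does. Any vertex in another child of $v$ is then a neighbour of $z$ in $J(v')$, which gives a new edge. Finally, in a connected graph every union node has a parent, which is a join node.
\end{proof}

For a pack $P$ and a connected graph $A$, let $m_A(P)$ be the number of components of $P$ isomorphic to $A$. For a statistic $\Phi$, put
\[
\partial\Phi(P)=\Phi(P)-\sum_A m_A(P)\,\Phi(A).
\]

\begin{lemma}[fork sums]\label{lem:forks}
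Let $\Phi\in\cA$ have no constant term, let $\pi$ be a type, and let $p$ be a real polynomial. If $\pi$ is ``union'', assume that $p(0)=0$. Then on large graphs $G\in\cG$, the function
\[
G\longmapsto\sum_{v\text{ a fork of type }\pi}p(\lev(v))\,\partial\Phi(P_v)
\]
agrees with a member of $\cC$ of degree at most $\deg\Phi+2\deg p$.
\end{lemma}
\begin{proof}
By linearity, take $\Phi=\#F$ and $p(x)=\binom xj$, where $j\ge1$ in the union case. If $F$ is connected then $\partial\Phi=0$, so assume it is disconnected.

Suppose $G[X]\cong F$, and let $v$ be the smallest node containing $X$. By \eqref{eq:lca}, it is a union node. Each child that meets $X$ contains a component of $G[X]$, and is therefore large. So $v$ is a fork, and $\partial\Phi(P_v)$ counts exactly the copies $X$ that lead to $v$. In particular,
\begin{equation}\label{eq:disconnected}
\#F(G)=\sum_{v\text{ a union fork}}\partial(\#F)(P_v).
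\end{equation}
Since $X$ meets two children of $v$, the set of vertices complete to $X$ is $J(v)$. Hence the sum in the lemma, for union forks, counts pairs $(X,Z)$ in which $G[X]\cong F$ and $Z$ is a set of $j$ vertices complete to $X$. As $j\ge1$, each such pair spans a large connected graph. Grouping the pairs by $X\cup Z$ gives the required member of $\cC$.

For a join fork $v$, complementation shows that $\partial\Phi(P_v)$ counts the sets $X$ with $G[X]\cong\overline F$ for which $v$ is the smallest node containing $X$. Consider an edge from a vertex anticomplete to $X$ to a vertex complete to $X$. Its first end is outside $v$, because $X$ meets two children of $v$. So this end is in $O(v)$. The second end is then also outside $v$, and hence in $J(v)$. There are therefore exactly $\lev(v)$ such edges.

The sum in the lemma now counts pairs $(X,Z)$ in which $G[X]\cong\overline F$ and $Z$ is a set of $j$ such edges. Since $\overline F$ is connected, each pair spans a large connected graph on at most $|F|+2j$ vertices, and we conclude as before.
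\end{proof}

\section{From Connected Graphs to Packs}\label{sec:descent}

A failure of interpolation is witnessed by a linear dependence. In this section we turn a dependence among connected graphs, valid on $\cC$, into a dependence among packs, valid on the algebra $\cA$.

\begin{definition}[relations]
Let $c$ be a non-zero, finitely supported real function on isomorphism classes of graphs. Put
\[
\|c\|=\sum_{G\in\supp c}|G|,\qquad \langle c,\Phi\rangle=\sum_G c(G)\,\Phi(G).
\]
We call $c$ a \emph{linear relation of order $K$} if it is supported on large connected graphs in $\cG$, and $\langle c,\Phi\rangle=0$ for all $\Phi\in\cC$ of degree at most $K$. We call it a \emph{polynomial relation of order $K$} if it is supported on packs, and $\langle c,\Phi\rangle=0$ for all $\Phi\in\cA$ of degree at most $K$. A \emph{fork of $c$} is a fork of a graph in $\supp c$.
\end{definition}

Throughout the section $s\le S\le s^6$, and we write
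\[
u=S/s,\qquad T=\lceil su^{4/5}\rceil .
\]
Note that $s\le T$, and that $u\le T$ because $u\le s^5$.

\begin{lemma}[thinning a family]\label{lem:thin}
Consider a family of non-null graphs of total order at most $2S$, all of whose components are large. Let $G_0$ be a member of maximum order. Then $G_0$ has a non-null induced subgraph $F$, with $\#F\in\cA$ and $|F|\le2T$, that occurs in at most $2u^{1/5}$ members of the family.
\end{lemma}
\begin{proof}
If $|G_0|\le T$, take $F=G_0$, which occurs in no other member. Otherwise collect components of $G_0$ until their total order first reaches $T$. Let $t<T$ be the total before the last one. Replace the last component by a connected induced subgraph of order $\max\{s,T-t\}$. The result $F$ satisfies $T\le|F|\le2T$, so it occurs in at most $2S/T$ members.
\end{proof}

Let $h(G)$ be the number of $s$-vertex sets that induce a connected subgraph of $G$. This statistic lies in $\cC$ and is positive on large connected graphs. Therefore
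\begin{equation}\label{eq:h}
h(Q)<h(P)\quad\text{whenever $Q$ is an induced subgraph of a component of a pack $P$.}
\end{equation}

\begin{lemma}[descent]\label{lem:descent}
There is an absolute constant $C_0$ with the following property. Let $c$ be a linear relation of order $K\ge C_0T$, with $\|c\|\le S$. Then there are a type $\pi$ and a polynomial relation $\rho$ of order $K-C_0T$ such that:
\begin{enumerate}
\item[(a)] every member of $\supp\rho$ is the pack of a fork of $c$ of type $\pi$, and $\|\rho\|\le\|c\|$;
\item[(b)] $h$ is constant on $\supp\rho$;
\item[(c)] if $Q$ is the pack of a union fork of a component of a member of $\supp\rho$, then at least two forks of $c$ of type $\pi$ have pack $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a type $\pi$, an integer $j$ and a pack $P$, let
\[
\beta_c(\pi,j,P)=\sum_G c(G)\cdot\big|\{\text{forks of $G$ with type $\pi$, level $j$ and pack $P$}\}\big| .
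\]

\emph{Step 1: we may assume that $\beta_c$ is not identically zero.}
Suppose that it is. By \eqref{eq:disconnected}, $c$ annihilates $\#F$ whenever $F$ is disconnected and has only large components. So $c$ annihilates every member of $\cA$ of degree at most $K$ that has no constant term.

Choose a core of maximum order among the graphs in $\supp c$. Let $\mathcal F\subseteq\supp c$ consist of the graphs with this core, and apply Lemma~\ref{lem:thin} to $\mathcal F$, obtaining $G_0$ and $F$. For each $G\in\mathcal F\setminus\{G_0\}$ in which $F$ occurs, Lemma~\ref{lem:spine} gives $\Phi_G\in\cC$ separating $G$ from $G_0$. Put
\[
\Psi=\#F\cdot\prod_G\big(\Phi_G-\Phi_G(G)\big)\in\cA .
\]
This statistic has no constant term, and its degree is at most $2T+2u^{1/5}\cdot O(su^{3/5})=O(T)$. It is non-zero at $G_0$ and vanishes on the rest of $\mathcal F$.

The pointwise product $c'=c\Psi$ annihilates all of $\cA$ up to degree $K-O(T)$. In particular it is a linear relation of that order, and its values sum to zero. So $\supp c'\ne\{G_0\}$, and hence $\mathcal F\ne\supp c$. The chosen core is therefore not $K_0$.

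Let $\pi$ and $P$ be the type and pack of the topmost fork of $G_0$. A fork that is not topmost has a smaller pack than the core of its graph. So by maximality, the forks of $c$ with type $\pi$ and pack $P$ are exactly the topmost forks of the members of $\mathcal F$. Consequently
\[
\sum_j\beta_{c'}(\pi,j,P)=c'(G_0)\ne0 .
\]
Since $\supp c'\subseteq\supp c$, we may replace $c$ by $c'$, at a cost of $O(T)$ in the order.

\emph{Step 2: selecting a level.}
Choose $\pi$ for which $\beta_c(\pi,\cdot,\cdot)$ is non-zero, and then the largest $j$ for which $\beta=\beta_c(\pi,j,\cdot)$ is non-zero. By Lemma~\ref{lem:levels}, the forks of type $\pi$ and level $j$ in one graph are disjoint. Hence $\|\beta\|\le\|c\|$.

If $Q$ is the pack of a union fork of a component of some $P\in\supp\beta$, then $Q$ is the pack of a fork of $c$ of type $\pi$ and of some level $j'>j$. As $\beta_c(\pi,j',Q)=0$, there must be a second such fork. Thus (a) and (c) hold for any $\rho$ supported inside $\supp\beta$.

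There are at most $u$ forks of $c$. So there is a polynomial $p$ of degree at most $u$ with $p(j)=1$ that vanishes at all other levels of forks of type $\pi$. In the union case $j>0$, and we can also require $p(0)=0$. Define
\[
\nu(P)=\beta(P)\ \text{ for packs $P$},\qquad \nu(A)=-\sum_P\beta(P)\,m_A(P)\ \text{ for connected $A$}.
\]
Then $\|\nu\|\le2S$ and $\langle\nu,\Phi\rangle=\sum_P\beta(P)\,\partial\Phi(P)$. By Lemma~\ref{lem:forks}, $\nu$ annihilates every $\Phi\in\cA$ that has no constant term and has degree at most $K-O(T)$.

\emph{Step 3: discarding the connected graphs.}
Apply Lemma~\ref{lem:thin} to $\supp\nu$, obtaining a graph $F'$, and put $\nu'=\nu\cdot\#F'$. Then $\nu'$ is non-zero, its support has at most $2u^{1/5}$ members, and it annihilates all of $\cA$ up to degree $K-O(T)$.

A connected graph $A\in\supp\nu'$ is a component of some $P\in\supp\beta$. This $P$ also contains $F'$, so $P\in\supp\nu'$, and $h(P)>h(A)$ by \eqref{eq:h}. Hence only packs attain the maximum of $h$ on $\supp\nu'$. Put
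\[
\rho=\nu'\cdot\prod_t(h-t),
\]
where $t$ ranges over the non-maximal values of $h$ on $\supp\nu'$. The product has degree at most $2su^{1/5}\le2T$. So $\rho$ is a polynomial relation of order $K-O(T)$. It satisfies (b), and it is supported inside $\supp\beta$.
\end{proof}

\section{Isolating a Pack}\label{sec:isolating}

A statistic \emph{isolates} a member of a family if it is non-zero at that member and vanishes at all the others. No member of $\cA$ of degree at most $K$ can isolate a pack in the support of a polynomial relation of order $K$.

\subsection{Polynomials in the Multiplicities}

\begin{definition}[excess]
Let $\cP$ be a non-empty finite family of packs. The \emph{excess} of a connected graph $A$ in $\cP$ is
\[
M_A=\sum_{P\in\cP}\Big(m_A(P)-\min_{P'\in\cP}m_A(P')\Big).
\]
We put $W(\cP)=\sum_A|A|\,M_A$. This is at most the total order of $\cP$.
\end{definition}

\begin{lemma}[isolation]\label{lem:isolation}
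Assume that the conclusion of Proposition~\ref{prop:interpolation} holds for all families of total order at most $S/2$. Let $W=W(\cP)$.
\begin{enumerate}
\item[(i)] If $W\le S/2$, then some member of $\cA$ of degree at most $f(W)$ isolates a pack in $\cP$.
\item[(ii)] If $W\le S$ and no excess equals $1$, then the same holds with degree at most $0.99f(W)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove both parts together by induction on $|\cP|$. If $|\cP|=1$, take the constant $1$. Otherwise call $A$ \emph{active} if $M_A>0$, and let $M$ be the least excess of an active graph. The active graphs have total order at most $W/M$, which is at most $S/2$ in either part.

For an active $A$, choose a member of $\cC$ that equals $1$ at $A$ and $0$ at the other active graphs. By additivity, it agrees on $\cP$ with $m_A$ up to an additive constant. Consequently:
\begin{equation}\label{eq:affine}
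\text{on $\cP$, every affine function of the $m_A$ is given by a member of $\cA$ of degree at most $f(W/M)$.}
\end{equation}

Choose $A$ of excess $M$, and partition $\cP$ into $r\ge2$ classes according to the value of $m_A$. If possible, choose $A$ so that some class is a singleton. By \eqref{eq:affine}, the indicator of each class is given by a member of $\cA$ of degree at most $(r-1)M^{-4/5}f(W)$. For $r\ge3$, the inequality $\binom r2\ge(r-1)^{3/2}$ gives
\begin{equation}\label{eq:r}
(r-1)\binom r2^{-4/5}\le2^{-1/5}<0.88 .
\end{equation}

\emph{Case 1: some class is a singleton.}
Its indicator isolates a pack. If $M=1$, then $r=2$ and the degree is at most $f(W)$. If $M\ge2$ and $r=2$, the degree is at most $2^{-4/5}f(W)$. If $r\ge3$, use $M\ge\binom r2$ and \eqref{eq:r}.

\emph{Case 2: no class is a singleton, and $M\ge3$.}
The values of $W(\cdot)$ on the classes sum to at most $W$. So some class has value at most $W/r\le S/2$. Multiply its indicator by the statistic that part (i) provides for this class. The degree is at most
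\[
\big((r-1)M^{-4/5}+r^{-4/5}\big)f(W).
\]
For $r=2$ the factor is at most $3^{-4/5}+2^{-4/5}=0.9895\ldots<0.99$. For $r\ge3$ we have $M\ge2\binom r2$, so by \eqref{eq:r} the factor is at most $\frac12+3^{-4/5}<0.92$.

\emph{Case 3: no class is a singleton, and $M=2$.}
By the choice of $A$, each graph of excess $2$ exceeds its minimum multiplicity on exactly two packs, by one on each. Call this pair of packs an \emph{edge}. For a pair $e$ of packs, let $D(e)$ be the total order of the graphs whose multiplicities in the two packs differ.

We claim that some pair $e$ with $D(e)\le W/3$ is the support of an affine function of the multiplicities. Each edge is such a support. If no two edges share exactly one pack, take any edge $e$. Only graphs of excess at least $3$ contribute to $D(e)$, so $D(e)\le W/3$.

Otherwise there are edges $\{P_1,P_2\}$ and $\{P_2,P_3\}$, and the difference of their indicators has support $\{P_1,P_3\}$. A graph of excess $2$ has only two distinct multiplicities, so it contributes to $D$ for at most two of these three pairs. Every other active graph has excess at least $3$. Hence the three values of $D$ sum to at most $W$, which proves the claim.

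Interpolating on the graphs counted by $D(e)$ gives a member of $\cC$ of degree at most $f(W/3)$ that separates the two packs of $e$. Subtract its value at one of them, and multiply by the affine function with support $e$. This isolates a pack, and the degree is at most $f(W/2)+f(W/3)<0.99f(W)$.
\end{proof}

\subsection{The Induction}

\begin{proof}[Proof of Proposition~\ref{prop:interpolation}]
Take $C_1=600C_0$, so that $3C_0T\le0.01f(S)$, and induct on $S$. If interpolation fails for a family of total order $S$, then that family supports a linear relation $c_0$ of order $f(S)$.

For $i=0,1,2$, apply Lemma~\ref{lem:descent} to $c_i$, obtaining $\pi_i$ and $\rho_i$, and put
\[
c_{i+1}(A)=\sum_P\rho_i(P)\,m_A(P).
\]
We check that this process continues. The relation $\rho_i$ has order $f(S)-(i+1)C_0T\ge0.99f(S)$. So by Lemma~\ref{lem:isolation}(ii), some $A$ has excess $1$ in $\supp\rho_i$. As $\sum_P\rho_i(P)=0$, we get $c_{i+1}(A)\ne0$. By additivity, $c_{i+1}$ is a linear relation of the same order as $\rho_i$, and
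\[
\|c_{i+1}\|\le\|\rho_i\|\le\|c_i\|\le S .
\]

We claim that $\|c_3\|\le S/2$. There are $i<i'$ such that every member of $\supp\rho_{i'}$ is the pack of a union fork of a component of a member of $\supp\rho_i$. Indeed, if $\pi_1$ is ``union'' take $(i,i')=(0,1)$, and if $\pi_2$ is ``union'' take $(1,2)$. If both are ``join'', then the two complementations cancel, and we take $(0,2)$.

By property (c) of $\rho_i$, each member of $\supp\rho_{i'}$ is the pack of two forks of $c_i$ of type $\pi_i$. By property (b) of $\rho_{i'}$, all these packs have the same value of $h$. So by \eqref{eq:h}, none of these forks contains another, and those in a common graph are disjoint. Hence $2\|\rho_{i'}\|\le\|c_i\|$, and the claim follows.

Thus $c_3$ is a linear relation of order at least $0.99f(S)\ge f(S/2)$, on a family of total order at most $S/2$. This contradicts the induction hypothesis.
\end{proof}

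\begin{proof}[Proof of Theorems~\ref{thm:cographs} and~\ref{thm:main}]
Let $G\in\cG_w$ have $n$ vertices, and let $H$ have the same $k$-deck. For $C\ge3$, the assumption on $k$ gives $w\le n$ and $k\ge w+3$. So $H\in\cG_w$, by Lemma~\ref{lem:recognise}. Take
\[
s=\max\big\{w+1,\ \lceil(2n+2)^{1/6}\rceil\big\}.
\]
The graphs $G\vee K_1$ and $H\vee K_1$ are large connected members of $\cG_{s-1}$. They agree on all statistics of degree at most $k$, as one sees by splitting the vertex sets according to whether they contain the new vertex. Moreover,
\[
f(2n+2)=O\big(n^{4/5}s^{1/5}\big)=O\big(n^{5/6}+n^{4/5}w^{1/5}\big),
\]
which is at most $k$ when $C$ is large. By Proposition~\ref{prop:interpolation}, $G\vee K_1\cong H\vee K_1$. Any two dominating vertices are exchanged by an automorphism, so $G\cong H$.
\end{proof}

\section{A Lower Bound on the Size of the Cards}\label{sec:lower}

Write $A\equiv_rB$ if $\#F(A)=\#F(B)$ for every $F$ with $|F|<r$.

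\begin{lemma}[doubling]\label{lem:doubling}
Let $A\not\cong B$ be graphs of the same order, with $A\equiv_rB$. Put
\[
A'=(A\vee A)+(B\vee B),\qquad B'=(A\vee B)+(B\vee A).
\]
Then $A'\not\cong B'$ and $A'\equiv_{2r}B'$.
\end{lemma}
\begin{proof}
The two components of $B'$ are isomorphic. Those of $A'$ are not, since their complements are $\overline A+\overline A$ and $\overline B+\overline B$.

For any graphs $X$ and $Y$ we have $\#F(X\vee Y)=\sum\#F_1(X)\,\#F_2(Y)$. Here the sum runs over ordered pairs of isomorphism classes, possibly null, with $F_1\vee F_2\cong F$. So for connected $F$,
\[
\#F(A')-\#F(B')=\sum\big(\#F_1(A)-\#F_1(B)\big)\big(\#F_2(A)-\#F_2(B)\big).
\]
If $|F|<2r$, then each term has a vanishing factor. Now apply Corollary~\ref{cor:connected}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We start from non-isomorphic graphs $A\equiv_rB$ in $\cG_w$, of some order $n_0\le n$. For $w\le5$ take $K_2$ and its complement, with $n_0=r=2$. For $w\ge6$ put $r=\lfloor w/2\rfloor$ and $n_0=2r$, and take a $2r$-cycle and two disjoint $r$-cycles, as in \cite{SW}. In both graphs, the connected induced subgraphs of order less than $r$ are paths, $2r$ of each order. So Corollary~\ref{cor:connected} applies. In all cases $r^2/n_0\ge w/5$.

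Let $j$ be maximal with $4^jn_0\le n$. Apply Lemma~\ref{lem:doubling} $j$ times, and add isolated vertices to reach order $n$. The two resulting graphs are non-isomorphic members of $\cG_w$. They have the same $k$-deck for all $k<2^jr$, and
\[
2^jr>\frac r2\sqrt{\frac n{n_0}}\ge\sqrt{\frac{nw}{20}}>\frac15\sqrt{nw}.\qedhere
\]
\end{proof}

\section{Discussion}\label{sec:discussion}

The least card size that determines all $n$-vertex cographs lies between $\Omega(n^{1/2})$ and $O(n^{5/6})$. We close with three questions.

\paragraph{Is the exponent $1/2$?}
Our exponent comes from two places. Lemma~\ref{lem:isolation} uses the inequality $2^{-\gamma}+3^{-\gamma}<1$, which requires $\gamma>0.787$, and we took $\gamma=4/5$. Selecting a level costs about $n/s$, which leads to $s\approx n^{1/6}$ and turns $4/5$ into $5/6$. Reaching $1/2$ by this method would require improving both steps.

\paragraph{Can unions and joins be replaced by arbitrary substitutions?}
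The class $\cG_w$ allows arbitrary graphs only at the leaves of the tree. Allowing bounded graphs at the internal nodes gives the graphs of bounded modular width. Are these also determined by cards of size $o(n)$? Our proof does not extend directly, because \eqref{eq:lca} fails: a pattern no longer reveals the type of the smallest node containing it.

\paragraph{Which hereditary classes admit sublinear cards?}
Long cycles are one obstruction \cite{SW}, and the graphs of \cite{nydl} are another. Theorem~\ref{thm:main} shows that any obstruction contains an unsplittable induced subgraph of linear order. It would be interesting to describe the minimal hereditary classes that require cards of linear size.

\end{document}
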